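# A degree-two Bell bound with no exact conditioned proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conditioned sum-of-squares certificate uses only one question of a designated party in each square. Its degree is known to grow along a family of Bell tests of standard degree two. Each of those tests still has a finite conditioned certificate, and mixing the two conditioning directions lowers the degree to one. We construct a single Bell functional with a quantum advantage whose maximum has a standard degree-two certificate and no conditioned certificate of any degree, even with mixed directions. Approximating this maximum to within $\delta$ takes $\Theta(\log(1/\delta))$ conditioned levels. This order is the worst possible for a fixed functional with a standard certificate: every such certificate converts to an exact conditioned one with rational factors, and the conditioned hierarchy then converges exponentially. Consequently, every two-player game whose standard hierarchy is exact at a finite level has negligible soundness error after cryptographic compilation.

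A limit on quantum correlations is usually proved by writing the gap to that limit as a sum of squares (SOS). The Navascués–Pironio–Acín (NPA) hierarchy orders these proofs by degree [1]. Soundness arguments for compiled nonlocal games [2,3] use a narrower class, in which each square involves a single question of one designated party [4,5]. Cui, Falor, Natarajan and Zhang converted every degree-one proof to this conditioned form and asked whether higher degrees convert as well [4].

Wang showed that no uniform conditioned degree suffices [6]. In a four-question family of standard degree two, both conditioned degrees grow as $\epsilon^{-1/2}$ when a parameter $\epsilon$ tends to zero. This obstruction has three limits. Every member has a finite conditioned proof. The quantum advantage vanishes along the family. The degree falls to one if different squares may condition on different parties. For such *mixed* proofs, Wang separated standard degree three from mixed degree eight and left divergence open.

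We remove all three limits with one functional, at the price of a larger scenario. We then prove a matching conversion theorem for all bipartite scenarios.

## One Bell test beyond every conditioned level

There is a Bell functional $G$ with integer coefficients and 269 binary questions per party such that

$$d_{\rm std}(G)=2,\qquad d_A(G)=d_B(G)=d_{\rm mix}(G)=\infty. \tag{1}$$

Here $d_{\rm std},d_A,d_B,d_{\rm mix}$ are the least degrees of standard, Alice-conditioned, Bob-conditioned and mixed certificates of the quantum maximum $\omega_Q$. The maximum is $0$ and is attained on two maximally entangled qubit pairs. The local maximum is at most $-1$. For some constants $c,C>0$, the level-$k$ bounds satisfy

$$c\,7^{-4k}\le\omega_k^{\rm mix}(G)-\omega_Q(G)\le\max\{\omega_k^A(G),\omega_k^B(G)\}-\omega_Q(G)\le Ce^{-ck}. \tag{2}$$

The obstruction comes from a circle of optimal strategies. Along this circle, an exact conditioned proof would have to express one of Alice's measurements as a polynomial in Bob's. That measurement is a rational function with a pole off the circle. A standard proof avoids the pole by multiplying two of Alice's questions. One Bell term triggers the obstruction for both parties, so it cannot be divided between the two directions.

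A variant attained by one qubit pair extends the relative-accuracy obstruction of [6] to mixed proofs. Its advantage $V$ tends to zero, and reaching any fixed fraction of $V$ requires a mixed level that grows as a power of $1/V$.

## Every standard proof converts at logarithmic cost

Poles are the only obstruction to exact conversion. For any finite numbers of questions and outcomes, a standard certificate of a bound $\beta$ yields an exact Alice-conditioned certificate whose factors are rational functions of Bob's measurements. Expanding these functions gives

$$\omega_k^A(G)\le\beta+Ce^{-ck}, \tag{3}$$

with constants depending on the certificate. By (2), exponential convergence cannot be improved in general.

## Consequences for compiled games

The value of a game compiled as in [2] is asymptotically at most its commuting-operator value [7]. The excess is known to be negligible when the *conditioned* hierarchy is exact at a finite level [4,5]. Equation (1) shows that this hypothesis can fail at standard degree two. We replace it with finite exactness of the *standard* hierarchy. By (3), inverse-polynomial accuracy needs only words of logarithmic length, and there are only polynomially many of those.

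## Methods

### Certificate conventions

We follow [4,6]. A question $x$ of Alice is represented by a finite cyclic group $\Gamma_x$. Her outcome projectors $P_{a|x}$ are the minimal idempotents of $\mathbb C[\Gamma_x]$, and her algebra is $\mathcal A=\mathbb C[*_x\Gamma_x]$. Bob's algebra $\mathcal B$ is defined likewise, and $\overline{\mathcal B}$ is its full group $C^*$-algebra. The length of a reduced word is its number of factors from the cyclic groups. A Bell polynomial is a Hermitian element of $\mathcal A\otimes\mathcal B$ of length at most one on each side.

The cone $\mathsf D_k$ consists of sums of squares $f^\dagger f$ with $f$ of total degree at most $k$. The cone $\mathsf O_k^A$ consists of sums of terms $P_{a|x}f^\dagger f$ with $f\in\mathcal B$ of degree at most $k$. Exchanging the parties defines $\mathsf O_k^B$, and $\mathsf M_k=\mathsf O_k^A+\mathsf O_k^B$. Each $\omega_k(G)$ is the infimum of the $\beta$ for which $\beta-G$ lies in the corresponding cone. We write $\omega_Q$ and $\omega_L$ for the commuting-operator and local values.

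### Construction and conversion

The functional is a large penalty for leaving a family of reference strategies, plus one product of differences of observables. Bounding that product by the penalty gives the standard certificate. A Fourier coefficient along the circle gives the lower bound. The conversion theorem shortens Alice's words by means of orthogonal projections with rational entries.

# Supplementary Information

## 1. Guide to the results

| Claim | Location |
|---|---|
| Standard degree two and quantum advantage | Theorem 3 |
| No mixed certificate, with an explicit error bound | Proposition 4 |
| Power-law mixed cost at fixed relative accuracy | Corollary 5 |
| Rational certificates and exponential convergence | Theorem 7 |
| Negligible compiled soundness error | Corollary 8 |

All proofs are analytic. The constants $c,C>0$ may change from line to line.

## 2. Preliminaries

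The cone $\mathsf D_k$ is closed. Indeed, the identity coefficient of an SOS is the trace of its Gram matrix, so convergent polynomials have bounded Gram matrices. In particular $\omega_k^{\rm std}(G)-G\in\mathsf D_k$.

The next fact is standard (compare [8,9]).

**Lemma 1.** A polynomial $h\in\mathcal B$ of degree at most $k$ that is positive in $\overline{\mathcal B}$ is a sum of squares of polynomials of degree at most $k$.

*Proof.* Otherwise closedness gives a functional $\phi$ that is nonnegative on these squares and negative on $h$. It defines a Hilbert space from the polynomials of degree at most $k$. For each question $y$, the group $\Gamma_y$ acts unitarily on the span of the words $gw$ with $g\in\Gamma_y$ and $|w|\le k-1$. Let it act trivially on the orthogonal complement. The resulting representation $\pi$ satisfies $\pi(w)[1]=[w]$ for $|w|\le k$. Hence $\phi(h)=\langle[1],\pi(h)[1]\rangle\ge0$, a contradiction. ∎

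## 3. A Bell functional with a degree-two certificate

### 3.1 A circle of matrices

Fix $\kappa\ge1$. The main example has $\kappa=1$. For $|z|=1$ put

$$T_1=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad T_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=\kappa(T_1+T_2).$$

On $\mathbb C^2\oplus\mathbb C^2$ define $e=I\oplus0$, $f=0\oplus I$ and five reflections

$$Z=e-f,\qquad V_j=\begin{pmatrix}0&T_j^\dagger\\T_j&0\end{pmatrix},\qquad V_j'=\frac{3V_j+4Z}5\qquad(j=1,2).$$

Let $q_1,\dots,q_4$ and $t_1,\dots,t_4$ be the rank-one projections onto the columns of

$$\begin{pmatrix}I&-T^\dagger\\T&I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}T^\dagger&0\\0&T\end{pmatrix},$$

respectively. Summing outer products gives

$$\begin{aligned}F&:=(1+2\kappa^2)(q_1+q_2)=e+\kappa(V_1+V_2)+2\kappa^2(t_3+t_4),\\F'&:=(1+2\kappa^2)(q_3+q_4)=f-\kappa(V_1+V_2)+2\kappa^2(t_1+t_2).\end{aligned}\tag{4}$$

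Let $\mathcal P$ be the list of 19 projections formed by $I$, the $q_i$, the $t_i$ and the spectral projections of the five reflections. Their entries are linear combinations of $1,z,z^{-1}$.

Let $r$ be the projection onto the range of $F$. Then $rq_i=q_i$ for $i=1,2$, and $rq_i=0$ for $i=3,4$. The upper left block of $r$ is $(I+T^\dagger T)^{-1}$, so

$$r_{11}(z)=\frac{1+2\kappa^2}{1+4\kappa^2+\kappa^4(2-z-z^{-1})}=\frac1{\sqrt{1+4\kappa^2}}\sum_{n\in\mathbb Z}z_0^{|n|}z^n. \tag{5}$$

Here $0<z_0<1$ solves $z_0+z_0^{-1}=2+4\kappa^{-2}+\kappa^{-4}$. We have $z_0\ge e^{-\sqrt5/\kappa}$, and $z_0>1/7$ when $\kappa=1$.

**Lemma 2.** In the tensor square of $\operatorname{span}_{\mathbb R}\mathcal P$, let $\mathcal Z$ be the span of the $p\otimes p'$ with $p,p'\in\mathcal P$ and $pp'=0$ for all $z$. Then

$$e\otimes F+F'\otimes f-I\otimes I\in\mathcal Z.$$

*Proof.* Work modulo $\mathcal Z$. Each of the five reflections $R$ satisfies $R\otimes R\equiv I\otimes I$ and $R\otimes I\equiv I\otimes R$. Expanding $V_j'\otimes V_j'$ therefore gives $V_j\otimes Z+Z\otimes V_j\equiv0$. Hence $e\otimes V_j\equiv V_j\otimes f$. Also $e\otimes(t_3+t_4)\equiv0\equiv(t_1+t_2)\otimes f$ and $e\otimes e+f\otimes f\equiv I\otimes I$. Now substitute (4). ∎

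### 3.2 A sign that is not linear in the questions

Consider the six labels $\tau=(\chi,b_1,b_2)$, where $\chi=\pm1$ and $(b_1,b_2)\in\{(1,0),(0,1),(1,1)\}$. Let $\mathcal W$ be the list of seven indicator functions

$$1,\qquad u_j^\pm=b_j\mathbf 1_{\chi=\pm1}\ \ (j=1,2),\qquad v=b_1b_2,\qquad 1-v.$$

Put $U^\pm=u_1^\pm+u_2^\pm$, $U=U^+-U^-$ and $\nu=1-v/2$. Then $U^++U^-=1+v$ and $\chi=\nu U$. Thus $\chi$ is quadratic in $\mathcal W$. It is not linear, because the signs $\epsilon_\tau=\chi(1-2v)$ satisfy

$$\sum_\tau\epsilon_\tau w(\tau)=0\quad(w\in\mathcal W),\qquad\sum_\tau\epsilon_\tau\chi(\tau)=2. \tag{6}$$

### 3.3 The functional

Both parties have 267 *shared* binary questions. These are $[pw]_s$, for $p\in\mathcal P$, $w\in\mathcal W$ and $s\in\{1,2\}$, together with one question $o$. We extend the bracket bilinearly, omit identity factors inside it, and put $m_s=[I]_s$. For a shared question $p$, the projectors for answer 1 are $p^A$ and $p^B$. Superscripts on affine combinations are taken term by term. Alice also has two *private* reflections $A_1,A_2$, and Bob has $B_1,B_2$.

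The *reference strategies* fall into three sectors. In sector $s\in\{1,2\}$, choose $\tau$ and $z$. Assign $w(\tau)p(z)$ to $[pw]_s$, and zero to the other shared questions. In sector 0, assign $I$ to $o$ and zero to the rest. The private questions receive the following matrices.

| Sector | $A_1$ | $A_2$ | $B_1$ | $B_2$ |
|---|---|---|---|---|
| 1 | $2r-I$ | $2r-I$ | $\chi I$ | $-\chi I$ |
| 2 | $\chi I$ | $-\chi I$ | $2r-I$ | $2r-I$ |
| 0 | $I$ | $I$ | $I$ | $I$ |

The parties share the maximally entangled state on $\mathbb C^4\otimes\mathbb C^4$, and Alice uses the transposes of her matrices. Matrices $M,M'$ thus have correlation $\operatorname{tr}(MM')/4$.

A *zero event* is a product $P^A_{a|x}P^B_{b|y}$ with probability zero in every reference strategy. Let $Q_0$ be the sum of all zero events. A *relation* is a real affine combination $\Lambda=\Lambda_0+\sum_p\Lambda_pp$ of shared questions whose matrix vanishes in every reference strategy. An example is $1-m_1-m_2-o$. Fix a basis of the relations. For $\kappa=1$ they solve a rational linear system, and we take the basis integral. Summing over this basis, define

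$$Q=\Big(1+\sum_{\Lambda}\sum_p\Lambda_p^2\Big)Q_0+\sum_\Lambda\Lambda^A\Lambda^B.$$

Finally, put $X=(A_1+A_2)/2$, $Y=(A_1-A_2)/2$, $Y'=(B_1-B_2)/2$ and

$$G_0=-KQ-YY',\qquad G=G_0-o^B. \tag{7}$$

Every reference strategy gives $G_0$ the value zero. Those in sectors 1 and 2 also give $G$ the value zero.

**Theorem 3 (Infinite mixed degree at standard degree two).** For all sufficiently large $K$, one has $-G_0-Q\in\mathsf D_2$ and $\omega_Q(G_0)=\omega_Q(G)=0$. If $\kappa=1$ and $K$ is a sufficiently large integer, then $G$ has integer coefficients in the outcome projectors, $\omega_L(G)\le-1$, and (1) and (2) hold.

*Proof.* The main task is to bound $YY'$ by $Q$ within $\mathsf D_2$. Write $g\preceq h$ when $h-g\in\mathsf D_2$.

**Controlled polynomials.** Each zero event is its own square. For each shared $p$, the sum $Q_0$ contains

$$(p^A-p^B)^2=p^A(1-p^B)+(1-p^A)p^B.$$

We have $4\Lambda^A\Lambda^B=(\Lambda^A+\Lambda^B)^2-(\Lambda^A-\Lambda^B)^2$. Lagrange's identity gives $(\Lambda^A-\Lambda^B)^2\preceq(\sum_p\Lambda_p^2)Q_0$. Hence

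$$Q\succeq Q_0+\tfrac14\sum_\Lambda(\Lambda^A+\Lambda^B)^2. \tag{8}$$

Let $\mathcal N$ be the set of polynomials $n$ of degree at most two such that $n^\dagger n\preceq CQ$ for some $C$. It is a vector space by the parallelogram identity. Write $\equiv$ for equality modulo $\mathcal N$, and let $\mathcal N^2$ be the span of the products $n^\dagger n'$ with $n,n'\in\mathcal N$. We use three rules.

- **(a)** By (8), $\mathcal N$ contains the zero events, the differences $p^A-p^B$, and $\Lambda^A,\Lambda^B$ for every relation.
- **(b)** If $n\in\mathcal N$, $p$ is an outcome projector and $\deg(pn)\le2$, then $pn\in\mathcal N$. Indeed, $n^\dagger n$ is the sum of the squares of $pn$ and $(1-p)n$.
- **(c)** Every Hermitian $h\in\mathcal N^2$ satisfies $\pm h\preceq CQ$ for some $C$.

**Products of shared questions.** Let $\ell,\ell'$ be affine combinations of shared questions. Rules (a) and (b) give

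$$\ell^A\ell'^A\equiv\ell^A\ell'^B\equiv\ell'^B\ell^B.$$

This class is unchanged by adding a relation to either factor. It vanishes when $\ell,\ell'$ are answer projectors that are orthogonal in every reference strategy.

Fix a sector $s\in\{1,2\}$, one party and $a,b\in\operatorname{span}\mathcal W$. The bilinear map $(p,p')\mapsto[pa]_s[p'b]_s$ modulo $\mathcal N$ then annihilates $\mathcal Z$. Lemma 2 and its tensor flip give

$$[ea][Fb]+[F'a][fb]\equiv[a][b]\equiv[Fa][eb]+[fa][F'b]. \tag{9}$$

Also $[U^+][U^-]\equiv0\equiv[U^-][U^+]$ and $m_s[U]\equiv[U]\equiv[U]m_s$. Since $2\nu=3-U^+-U^-$, it follows that $[\nu][U]\equiv[U][\nu]$.

Expand $F$ and $F'$ in the $q_i$, and define

$$\mu=[e\nu]_1^B[FU]_1^B+[F'\nu]_1^B[fU]_1^B.$$

Let $\tilde\mu$ be the same expression for Alice in sector 2. We have shown that

$$\mu\equiv\mu^\dagger,\qquad\tilde\mu\equiv\tilde\mu^\dagger\equiv[\nu]_2^B[U]_2^B. \tag{10}$$

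**The private questions.** Note that $X^2+Y^2=1$ and $XY=-YX$. For $w\in\mathcal W$, the following polynomials are combinations of zero events, so they lie in $\mathcal N$:

$$\begin{gathered}(1-X)[Fw]_1^B,\quad(1+X)[F'w]_1^B,\quad Y[Fw]_1^B,\quad Y[F'w]_1^B,\\X[u_j^\pm]_2^B,\quad(Y\mp1)[u_j^\pm]_2^B,\quad Yo^B.\end{gathered}\tag{11}$$

We claim that also

$$Ym_1^B,\quad Y[ew]_1^B,\quad Y[fw]_1^B,\quad XY\ \in\ \mathcal N. \tag{12}$$

Give weight $\alpha_w=1/2$ to $w=1-v$ and weight $1/4$ to the other six indicators. Then $\sum_w\alpha_ww=1$. Set

$$\Sigma=Y^2\Big(m_1^B+\sum_w\alpha_w\big([ew]_1^B+[fw]_1^B\big)\Big)+X^2\big(m_2^B+[v]_2^B\big),\qquad\zeta=Y^2-m_2^A.$$

The polynomial $\Sigma$ is a positive combination of squares of degree-two polynomials. Direct expansion gives

$$(Y^2-m_2^B)^2+(XY)^\dagger XY=Y^2(1-m_2^B)+X^2m_2^B.$$

Since $Y(1-m_2^B)\equiv Ym_1^B$ and $m_2^A\equiv m_2^B$, this implies

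$$\zeta^\dagger\zeta+(XY)^\dagger XY\preceq C(\Sigma+Q). \tag{13}$$

Write $\sim$ for equality modulo the span of the products $a^\dagger n$ and $n^\dagger a$, where $n\in\mathcal N$ and $a\in\mathcal N\cup\{\zeta,Y[e]_1^B,Y[f]_1^B\}$.

Suppose $h\in\mathcal N$ is a combination of Bob's sector-1 projectors and of products of two of them. Then $m_2^Ah\in\mathcal N^2$, because $m_2^Ap^Bp'^B=(m_2^Ap^B)^\dagger(m_2^Ap'^B)$. Hence $Y^2h=\zeta h+m_2^Ah\sim0$. Similarly, if $h\in\mathcal N$ is a combination of Bob's sector-2 projectors, then $X^2h=(1-m_2^A)h-\zeta h\sim0$.

By (9) with $a=b=1$, the first bracket of $\Sigma$ is congruent to $2([e]_1^B[F]_1^B+[F']_1^B[f]_1^B)$. The second is congruent to $\sum_{j,\pm}[u_j^\pm]_2^B$. Using (11), we obtain

$$\Sigma\sim2(Y[e]_1^B)^\dagger Y[F]_1^B+2(Y[F']_1^B)^\dagger Y[f]_1^B+\sum_{j,\pm}(X[u_j^\pm]_2^B)^2\sim0.$$

Thus $\Sigma$ is a finite sum of terms $a^\dagger n+n^\dagger a$. In each term $n\in\mathcal N$, and $a^\dagger a\preceq C(\Sigma+Q)$ by (13) and the definition of $\Sigma$. Apply $a^\dagger n+n^\dagger a\preceq t\,a^\dagger a+t^{-1}n^\dagger n$ with small $t>0$. This gives $\Sigma\preceq\Sigma/2+CQ$, so $\Sigma\preceq2CQ$. Together with (13), this proves (12).

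Next, sum the elements $(Y\mp1)[u_j^\pm]_2^B$ from (11). Since $Ym_1^B\equiv Yo^B\equiv0$, we get

$$Y(1+[v]_2^B)-[U]_2^B\in\mathcal N.$$

Rule (b) allows multiplication by $1-[v]_2^B/2$, the inverse of $1+[v]_2^B$. Hence $Y\equiv[\nu]_2^B[U]_2^B$.

Put $\hat Y=(\tilde\mu+\tilde\mu^\dagger)/2$ and $\hat Y'=(\mu+\mu^\dagger)/2$. All the preceding steps remain valid when the parties and the sectors 1, 2 are exchanged. By (10),

$$Y\equiv\hat Y,\qquad Y'\equiv\hat Y'. \tag{14}$$

**The degree-two certificate.** By (11) and (12),

$$(Y+XY)\mu=\big(Y[e\nu]_1^B\big)^\dagger(1-X)[FU]_1^B+\big((1+X)[F'\nu]_1^B\big)^\dagger Y[fU]_1^B\in\mathcal N^2.$$

Adding the adjoint shows that $2Y\hat Y'-(XY)^\dagger(\mu-\mu^\dagger)\in\mathcal N^2$. By (10) and (12), $Y\hat Y'\in\mathcal N^2$. Symmetrically, $\hat YY'\in\mathcal N^2$.

Every monomial of $\hat Y\hat Y'$ has the form $(p_1^Ap_3^B)^\dagger(p_2^Ap_4^B)$, with $p_1,p_2$ in sector 2 and $p_3,p_4$ in sector 1. Both factors are zero events, so $\hat Y\hat Y'\in\mathcal N^2$. Therefore (14) gives

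$$YY'=(Y-\hat Y)(Y'-\hat Y')+Y\hat Y'+\hat YY'-\hat Y\hat Y'\in\mathcal N^2.$$

By rule (c), $-G_0=KQ+YY'\succeq Q$ for large $K$. Hence $-G_0$ and $-G$ lie in $\mathsf D_2$, and the reference strategies attain the bound zero.

**The local value.** Let $\kappa=1$ and let $K$ be an integer. Deterministic strategies give $G$ integer values. Value zero would force $Q=0$ and $o^B=0$. By (8), all relations would then hold, so $m_s=1$ for some $s\in\{1,2\}$. In that sector $Z,V_1,V_1'$ would take values $\pm1$ satisfying $5V_1'=3V_1+4Z$. This is impossible, so $\omega_L(G)\le-1$.

**The degrees.** Proposition 4 below gives the lower bound in (2), and hence the infinite degrees in (1). Theorem 7, applied in each direction, gives the upper bound. Finally, $d_{\rm std}\ne1$ because every degree-one certificate has a conditioned version [4, Theorem 5.3]. ∎

## 4. An obstruction at every mixed level

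For a Bell polynomial $P$, let $\|P\|_1$ be the sum of the absolute values of its coefficients in reflection words. If $c_{ij}$ is the coefficient of $A_iB_j$, put

$$\Theta(P)=c_{11}-c_{12}-c_{21}+c_{22}.$$

All four outcome pairs of $(A_i,B_j)$ occur in sector 1, so $Q$ contains no product $A_iB_j$. Therefore $\Theta(-G_0)=\Theta(-G)=\Theta(YY')=1$.

**Proposition 4.** Let $P$ be a Bell polynomial with $\Theta(P)=1$ and zero expectation on all reference strategies in sectors 1 and 2. It may involve further binary questions, answered by observables independent of $\tau$ and $z$. If $P+\delta\in\mathsf M_k$, then

$$\delta\ge\frac{z_0^{4k+2}}{576\,(1+4\kappa^2)\,\|P\|_1}. \tag{15}$$

*Proof.* Evaluating on a reference strategy gives $\delta\ge0$. Since $\|P\|_1\ge1$, we may assume $\delta\le1$.

**Choosing a direction.** Write $P+\delta=P_A+P_B$ with $P_A\in\mathsf O_k^A$ and $P_B\in\mathsf O_k^B$. As observed in [6], both summands are Bell polynomials: a longer word in one of them cannot be cancelled by the other. One of them has $|\Theta|\ge1/2$. Assume it is $P_A$. The other case is the same argument in sector 2.

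For some $i$, the coefficients of $P_A$ then satisfy $|\gamma|\ge1/4$, where $\gamma=c_{i1}-c_{i2}$. Let $S_\pm\in\mathcal B$ be the sums of squares multiplying $(1\pm A_i)/2$ in $P_A$. The coefficient of $A_i$ in $P_A$ is $(S_+-S_-)/2$, so this difference is affine in Bob's observables.

**Approximate contact.** Assigning deterministic answers to Alice shows that $0\le S_\pm\le M:=2\|P\|_1$ in every representation. Now evaluate on the sector-1 strategy $(\tau,z)$. Every term of the certificate is nonnegative, so

$$\operatorname{tr}(rS_+)+\operatorname{tr}((I-r)S_-)\le4\delta.$$

Since $S_\pm^2\le MS_\pm$, the matrix $E=S_+r+S_-(I-r)$ has norm at most $\sqrt{8M\delta}$. It satisfies

$$(S_+-S_-)r+S_-=E. \tag{16}$$

**Isolating the pole.** Multiply (16) by $\epsilon_\tau$ and sum over the six labels. The projection $r$ does not depend on $\tau$. By (6), the constant, the shared questions and any further questions all cancel from $S_+-S_-$. Only $B_1=-B_2=\chi I$ survive, so

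$$\Big\|4\gamma\,r(z)+\sum_\tau\epsilon_\tau S_-(\tau,z)\Big\|\le6\sqrt{8M\delta}\qquad(|z|=1).$$

In sector 1, Bob's observables are Laurent polynomials in $z$ of degree at most one. The entries of $S_-$ therefore have degree at most $2k$. Take the Fourier coefficient of order $2k+1$ of the $(1,1)$ entry. By (5),

$$\frac{z_0^{2k+1}}{\sqrt{1+4\kappa^2}}\le6\sqrt{8M\delta},$$

which is (15). ∎

**Corollary 5 (Relative accuracy with one qubit pair).** There are an exponent $\xi>0$ and a family of Bell functionals with 271 binary questions per party, bounded coefficients, standard degree two and a two-qubit maximiser, with the following property. The advantage $V=\omega_Q-\omega_L$ is positive and tends to zero. For each fixed $\rho\ge0$ and all small $V$, mixed error at most $\rho V$ requires level at least $V^{-\xi}$.

*Proof.* For large real $\kappa$, the list of zero events is constant and the relations have a basis polynomial in $\kappa$. The set of $(\kappa,K)$ with $KQ+YY'\in\mathsf D_2$ is then semialgebraic. It has nonempty fibres by Theorem 3, and they are closed upwards in $K$. A semialgebraic function of one variable grows at most polynomially [10, Section 2.6]. We may therefore choose $K$ so that $N:=\|G_0\|_1\le\kappa^C$.

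Following [6], add CHSH on fresh questions:

$$\tilde G=(G_0+\eta\,\mathrm{CHSH})/N,\qquad\eta=\kappa^{-3}/N.$$

Sector 0 is deterministic. Thus one qubit pair attains $\omega_Q=2\sqrt2\,\eta/N$, and $V=(2\sqrt2-2)\eta/N\ge\kappa^{-C}$.

Apply Proposition 4 to $2\sqrt2\,\eta-N\tilde G$, answering the fresh questions optimally on one of the two qubit pairs. For $k\le\kappa$ we have $z_0^{4k+2}\ge e^{-6\sqrt5}$. The mixed error of $\tilde G$ is then at least a constant times $\kappa^{-2}N^{-2}$, and so at least $c\kappa V$. For large $\kappa$ the required level exceeds $\kappa\ge V^{-1/C}$. The standard degree is two, as in Theorem 3. ∎

## 5. Rational certificates and exponential convergence

The numbers of questions and outcomes are now arbitrary.

### 5.1 Projections with rational entries

Let $\mathcal R$ be the universal localisation of $\mathcal B$ at all square matrices that are invertible over $\overline{\mathcal B}$. In other words, $\mathcal R$ is obtained by freely adjoining the entries of their inverses. This set of matrices is closed under adjoints. Hence the involution extends to $\mathcal R$, and there is a $*$-homomorphism $\pi:\mathcal R\to\overline{\mathcal B}$.

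Every matrix over $\mathcal R$ has the form $bL^{-1}b'$, where $b,L,b'$ are matrices over $\mathcal B$ and $L$ is invertible over $\overline{\mathcal B}$. Indeed, taking $L$ block triangular shows that this form is preserved by sums, products and block assembly.

If $\pi(bL^{-1}b')$ is invertible, then so is $\left(\begin{smallmatrix}L&b'\\b&0\end{smallmatrix}\right)$ over $\overline{\mathcal B}$, and hence over $\mathcal R$. Its Schur complement $-bL^{-1}b'$ is therefore invertible over $\mathcal R$. In particular, $I+J^\dagger J$ is invertible for every matrix $J$ over $\mathcal R$.

A ring is right hereditary if every submodule of a projective right module is projective. We use two published theorems.

- A free product, over a field, of right hereditary algebras is right hereditary [11].
- A universal localisation of a right hereditary ring is right hereditary [12, Theorem 5.3].

Each $\mathbb C[\Gamma_y]$ is semisimple, so $\mathcal R$ is right hereditary.

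**Lemma 6.** Let $N_1,\dots,N_m$ be matrices over $\mathcal R$ with $n$ rows, and suppose $N_i^\dagger N_j=0$ for $i\ne j$. There are Hermitian idempotents $\Pi_i\in M_n(\mathcal R)$ with $\sum_i\Pi_i=I$ and $\Pi_iN_j=\delta_{ij}N_j$.

*Proof.* The image of $N_i^\dagger$ on $\mathcal R^n$ is projective, so its kernel is the range of an idempotent $E$. We make $E$ Hermitian by Kaplansky's formula [13]. The invertible matrix $\Delta=I+(E-E^\dagger)^\dagger(E-E^\dagger)$ satisfies $E\Delta=\Delta E=EE^\dagger E$. Thus $EE^\dagger\Delta^{-1}$ is a Hermitian idempotent with the same range as $E$. Call it $I-\Pi_i$.

Then $\Pi_iN_i=N_i$, and $\Pi_iN_j=0$ for $j\ne i$. The adjoint of the last equation puts the columns of $\Pi_i$ in the kernel of $N_j^\dagger$, so $\Pi_j\Pi_i=0$. Finally, add $I-\sum_i\Pi_i$ to $\Pi_1$. ∎

### 5.2 The conversion theorem

Write a Bell polynomial as $G=\sum_{a,x}P_{a|x}L_{a|x}$, with Hermitian $L_{a|x}\in\mathcal B$ of degree at most one.

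**Theorem 7 (Conversion of an arbitrary standard certificate).** Suppose $\beta-G\in\mathsf D_d$ for some $d$. Then there are columns $s_{a|x}$ over $\mathcal R$ such that

$$\beta-G=\sum_{a,x}P_{a|x}\,s_{a|x}^\dagger s_{a|x}. \tag{17}$$

Moreover, for every $k\ge1$ there are Hermitian $H_{x,k}\in\mathcal B$ of degree at most $k$, with norms bounded in $k$, such that

$$\sum_xH_{x,k}=\beta,\qquad L_{a|x}\le H_{x,k}+Ce^{-ck}\ \text{ in }\overline{\mathcal B}. \tag{18}$$

Consequently (3) holds.

*Proof.* Write $\beta-G=N^\dagger N$, where $N=\sum_{|u|\le d}u\,n_u$. The $u$ are Alice's words and the $n_u$ are columns over $\mathcal R$. All Alice words of length at least two have coefficient zero in $N^\dagger N$. We use this to lower $d$.

**Separating the first question.** Let $u,u'$ have length $d\ge1$ and begin in different groups $\Gamma_x$. The word $u^{-1}u'$ has length $2d$, and its coefficient is $n_u^\dagger n_{u'}$. Hence $n_u^\dagger n_{u'}=0$. Group these columns by their first question and apply Lemma 6. This gives

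$$\beta-G=\sum_x(\Pi_xN)^\dagger(\Pi_xN),\qquad\Pi_xN=\sum_{g\in\Gamma_x}\sum_vgv\,n^x_{g,v}.$$

Here $|v|\le d-1$ and $v$ does not begin in $\Gamma_x$. If $d=1$, then $\Pi_xN=\sum_aP_{a|x}s_{a|x}$ for suitable columns $s_{a|x}$, and (17) follows.

**Removing the first factor.** Let $d\ge2$ and fix $x$. Take $|v|=|v'|=d-1$ and $h\in\Gamma_x\setminus\{1\}$. The word $v^{-1}hv'$ has length $2d-1\ge3$, and its middle factor identifies $x$. Its coefficient is therefore

$$\sum_{g\in\Gamma_x}(n^x_{g,v})^\dagger n^x_{gh,v'}=0. \tag{19}$$

Stack the columns $|\Gamma_x|^{-1/2}g^{-1}\Pi_xN$, for $g\in\Gamma_x$, into one column $\hat N$. It has the same Hermitian square as $\Pi_xN$. Its coefficient at $hv$ is $|\Gamma_x|^{-1/2}(n^x_{gh,v})_g$. By (19), the coefficients with $|v|=d-1$ are orthogonal for distinct $h\in\Gamma_x$.

Lemma 6 gives projections $\Pi'_h$ separating them. The column $h^{-1}\Pi'_h\hat N$ then contains only words of length at most $d-1$. The squares of these columns, summed over $h$ and $x$, equal $\beta-G$. Induction on $d$ proves (17).

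**Polynomial approximation.** Compare the coefficients of Alice's words in (17). They show that $H_x:=\pi(s_{a|x}^\dagger s_{a|x})+L_{a|x}$ is independent of $a$ and that $\sum_xH_x=\beta$. Also $H_x\ge L_{a|x}$.

Write $H_x=bL^{-1}b'$ and rescale so that $\|L\|\le1$. Since $L$ is invertible, $\|I-L^\dagger L\|<1$. Hence

$$H_x=\sum_{j\ge0}b\,(I-L^\dagger L)^jL^\dagger b'$$

converges geometrically, while the degrees of its terms grow linearly. Keep the longest partial sum of degree at most $k$ and take its Hermitian part. Adjust one of the resulting polynomials so that their sum is exactly $\beta$. This proves (18).

By Lemma 1, each $H_{x,k}+Ce^{-ck}-L_{a|x}$ is a sum of squares of degree at most $k$. Multiply by $P_{a|x}$ and sum. If Alice has $m$ questions, the result is $\beta+mCe^{-ck}-G\in\mathsf O_k^A$. ∎

## 6. Operational consequence for compiled games

We use the compiler of [2] and the prover model of [4]. Alice's question is encrypted with a quantum homomorphic scheme that is IND-CPA secure against quantum polynomial-time adversaries. Bob's question is then sent in the clear and answered by an efficiently implementable projective measurement. The security parameter is $\lambda$.

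**Corollary 8.** Let $G$ be the winning-probability polynomial of a fixed two-player game, and suppose $\omega_d^{\rm std}(G)=\omega_Q(G)$ for some finite $d$. Every quantum polynomial-time prover wins the compiled game with probability at most $\omega_Q(G)+\operatorname{negl}(\lambda)$. The negligible function may depend on the prover.

*Proof.* Let $\phi_{a|x}$ be the positive functional on $\overline{\mathcal B}$ given by the prover's state after the first round, restricted to answers that decrypt to $a$. It is averaged over keys and ciphertexts. Assign invalid answers to an arbitrary $a$, which can only raise the winning probability. Put $\phi_x=\sum_a\phi_{a|x}$ and fix a question $x_0$. By (18) with $\beta=\omega_Q(G)$, the winning probability is at most

$$\sum_{a,x}\phi_{a|x}(L_{a|x})\le\beta+Ce^{-ck}+\sum_x(\phi_x-\phi_{x_0})(H_{x,k}). \tag{20}$$

Fix $j$ and choose $k=O(\log\lambda)$ with $e^{-ck}\le\lambda^{-j}$. Call the real or imaginary part of a Bob word of length at most $k$ a *test*. There are polynomially many tests. For a test $t$, a Hadamard test produces a sign with mean $\phi_x(t)$, without using the secret key. Put $\Delta_t=\phi_x(t)-\phi_{x_0}(t)$.

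Consider the following distinguisher between encryptions of $x$ and $x_0$. It draws $t$ at random, each with at least inverse-polynomial probability, and runs the prover and the test on the challenge ciphertext. It then draws a uniform sign $\sigma$ and repeats the experiment with its own key, encrypting $x$ if $\sigma=1$ and $x_0$ otherwise. It outputs the product of $\sigma$ and the two outcomes.

The mean outputs for the two challenges differ by $\mathbb E_t\Delta_t^2/2$. Security makes this quantity negligible, so $\max_t|\Delta_t|$ is negligible.

Each coefficient of $H_{x,k}$ is bounded by its norm. The last sum in (20) is therefore negligible. The excess over $\beta$ is at most $O(\lambda^{-j})$ for every $j$, as required. ∎

## 7. Relation to earlier work and open questions

**Conditioned hierarchies.** The closest work is [6]. From it we take the mixed cone, the splitting into Bell summands, the use of forced contacts and the auxiliary CHSH term. That paper also found a rational separator for tilted CHSH, and Theorem 7 shows that rational separators exist whenever a standard certificate does. Its uniform $\Theta(k^{-4})$ error law is consistent with (3), whose constants depend on the functional.

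Theorem 3 answers the mixed-degree question of [6] and rules out the general exact conversion proposed in [4]. It also gives, in the projective formulation, the separation between the sequential and standard hierarchies conjectured in [5]. The authors of [5] further ask whether negligible soundness can hold without finite sequential convergence. Corollary 8 proves that it does whenever the standard hierarchy converges finitely. This includes our $G$, rescaled to a game with randomised acceptance.

**The standard hierarchy.** Fanizza et al. found games for which no standard level is exact [14]. Pakhunov [15] and Chaturvedi [16] showed that no single standard level is exact throughout the minimal scenario. In our example standard level two is exact, so the whole obstruction is caused by conditioning.

**Borrowed techniques.** Enforcing operator relations by synchronous correlations follows [17,18]. The degree reduction in Theorem 7 adapts the factorisation of paraunitary matrices by projections [19]. Klep, Levenson and McCullough bound the degree on one tensor factor for strictly positive polynomials, without an explicit bound on the other [9]. Theorem 7 starts from a certificate that may be tight and controls both factors.

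**Open questions.** We have not minimised the number of questions or computed the threshold for $K$. Mixed divergence with two or four questions per party remains open, as does the particular fixed-bridge family of [6]. The exponent in Corollary 5 is unspecified and is not claimed to reach the value $1/4$ obtained there for a single direction. Negligible compiled soundness remains open in general for games with no exact standard certificate.
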